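\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{proposition}{Proposition}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\EvN}{E_{\rm vN}}

\title{Sharp Entanglement Bounds and Area Laws\\ from Local Complex Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A node-free wave function factorizes exactly when the cross blocks of the
Hessian of its logarithm vanish. We make this criterion quantitative. Under
Poincar\'e and log-concavity conditions on the position density, and with an
arbitrary phase, the entanglement entropy is bounded by an explicit function of
the mean-square cross block. Equality holds for every real Gaussian state and
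every two-mode Gaussian state. Small cross blocks also place a many-particle
state near a product of cluster states, with an optimal leading constant that
does not depend on the number of particles. For ground states of uniformly
convex potentials, we bound the cross blocks by the mixed Hessian of the
potential. This gives an area law for anharmonic oscillator systems in every
dimension and on every graph of bounded degree, without a weak-coupling
assumption. In $d$ dimensions it holds for couplings decaying as $r^{-p}$ with
$p>(d+1)/2$, and this threshold is optimal.
\end{abstract}

\section{Bipartite state and averaged cross block}

Split the coordinates of a system of distinguishable particles into
$x\in\Omega_A\subset\R^m$ and $y\in\Omega_B\subset\R^n$, where both sets are
open and connected. Let $\psi=\sqrt\rho\,e^{iS/\hbar}$ be normalized, $C^2$ and
nowhere zero on $\Omega_A\times\Omega_B$. We assume throughout that
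$y\mapsto\psi(\cdot,y)$ is a $C^1$ map into $L^2(\Omega_A)$. The cross block is
the complex $m\times n$ matrix
\begin{equation}
 \K_{ij}=\frac{\partial^2\log\psi}{\partial x_i\,\partial y_j}
 =\frac12\frac{\partial^2\log\rho}{\partial x_i\,\partial y_j}
 +\frac i\hbar\frac{\partial^2S}{\partial x_i\,\partial y_j}.
\end{equation}
Pirovano~\cite{Pirovano} introduced it as a combination of the Holland--Wang
dependence function~\cite{HollandWang} and the cross derivatives of the Madelung
velocity. That work shows that $\K\equiv0$ is equivalent to separability, both
for two particles and for clusters. It also points out that $\K$ alone does not
determine the entanglement, and it gives no error estimate for small nonzero
blocks.

This note shows that two width parameters of the density are enough to turn $\K$
into sharp upper bounds on the linear and von Neumann entropies
\begin{equation}
 E_{\rm lin}=1-\Tr\widehat\rho_A^{\,2},
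 \qquad
 \EvN=-\Tr\widehat\rho_A\log\widehat\rho_A
\end{equation}
of the reduced state $\widehat\rho_A$. The central result is
Proposition~\ref{prop:entropy}. Proposition~\ref{prop:cluster} supplies the
missing error estimate for cluster approximations, and
Propositions~\ref{prop:lattice} and~\ref{prop:graph} are the area laws.

We write $\av f=\int f\rho$, and $(\cdot,\cdot)$ for the Hilbert-space inner
product, linear in its second argument. For matrices and operators,
$\|\cdot\|$ is the Hilbert--Schmidt norm and $\|\cdot\|_{\rm op}$ is the
operator norm.

\section{Local dependence and purity}

A probability density $\mu$ satisfies the \emph{Poincar\'e inequality with
constant $a$} if
\begin{equation}
 \operatorname{Var}_\mu f\le a\int|\nabla f|^2\mu
\end{equation}
for all complex $C^1$ functions $f\in L^2(\mu)$. A positive density $\mu$ on
$\R^n$ is \emph{strongly log-concave with parameter $b$} if
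$-\log\mu(y)-|y|^2/(2b)$ is convex. The second property implies the Poincar\'e
inequality with constant $b$, and it passes to marginals and conditionals with
the same parameter~\cite{BL}. For a Gaussian in one variable, both constants
equal the variance.

Let $\rho_B(y)=\int\rho\,dx$ and $\rho(x|y)=\rho(x,y)/\rho_B(y)$. The constant
$a$ will refer to the conditionals and $b$ to the marginal. Assume that
$\av{\|\K\|^2}<\infty$, and define the dimensionless positive semidefinite
$n\times n$ matrix
\begin{equation}
 M=ab\,\operatorname{Re}\av{\K^\dagger\K}.
\end{equation}

We use the conditional wave functions
$\varphi_y=\psi(\cdot,y)/\sqrt{\rho_B(y)}$ of the exact
factorization~\cite{AMG}. With $P_y=|\varphi_y\rangle\langle\varphi_y|$,
\begin{equation}\label{eq:mixture}
 \widehat\rho_A=\int P_y\,\rho_B(y)\,dy.
\end{equation}
Their Fubini--Study metric~\cite{PV} is the real symmetric matrix $g(y)$ defined
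by
\begin{equation}
 v\cdot g(y)v=\|(1-P_y)\partial_v\varphi_y\|^2,
 \qquad \partial_v=v\cdot\nabla_y,\quad v\in\R^n.
\end{equation}

\begin{proposition}[Purity]\label{prop:purity}
Suppose that every $\rho(\cdot|y)$ satisfies the Poincar\'e inequality with
constant $a$. Then
\begin{equation}\label{eq:metric}
 b\av g\le M
\end{equation}
as quadratic forms. If also $\rho_B$ satisfies the Poincar\'e inequality with
constant $b$, then
\begin{equation}\label{eq:purity}
 E_{\rm lin}\le2\Tr M=2ab\av{\|\K\|^2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $y$ and $v$, and put $f=\partial_v\psi/\psi$. This is a $C^1$ function of
$x$ in $L^2(\rho(\cdot|y))$, with $\nabla_xf=\K v$. If $f_0$ is its conditional
mean, then $(1-P_y)\partial_v\varphi_y=(f-f_0)\varphi_y$. Therefore
\begin{equation}
 v\cdot g(y)v=\operatorname{Var}_{\rho(\cdot|y)}f
 \le a\int|\K v|^2\rho(x|y)\,dx,
\end{equation}
and averaging over $y$ gives \eqref{eq:metric}.

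Next, $\partial_vP_y=|\xi\rangle\langle\varphi_y|+|\varphi_y\rangle\langle\xi|$
with $\xi=(1-P_y)\partial_v\varphi_y$, so $\|\partial_vP_y\|^2=2\,v\cdot gv$.
Apply the Poincar\'e inequality for $\rho_B$ to each matrix element of $P_y$ and
sum. By \eqref{eq:mixture},
\[
 E_{\rm lin}=\av{\|P_y-\widehat\rho_A\|^2}\le2b\av{\Tr g}\le2\Tr M.\qedhere
\]
\end{proof}

The separability criteria of~\cite{Pirovano} follow with no hypothesis on the
density. Restrict any node-free $C^2$ function to a product of smooth,
connected, relatively compact subdomains, and normalize it there. All densities
are then bounded above and below, so $a$ and $b$ are finite. If $\K\equiv0$,
each such restriction is a product by \eqref{eq:purity}, and exhausting
$\Omega_A\times\Omega_B$ gives a global factorization.

\section{Sharp entropy bound}

In infinite dimension, the purity gives no upper bound on the von Neumann
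entropy, so a different argument is needed. For $t\ge0$ let
$\nu=\sqrt{t+1/4}$ and
\begin{equation}
 F(t)=\left(\nu+\tfrac12\right)\log\left(\nu+\tfrac12\right)
 -\left(\nu-\tfrac12\right)\log\left(\nu-\tfrac12\right).
\end{equation}
This is the entropy of a thermal oscillator with mean occupation $\nu-\frac12$.
It behaves as $t\log(1/t)$ for small $t$ and as $\frac12\log t$ for large $t$.
Elementary minimization gives
\begin{equation}\label{eq:legendre}
 F(t)=\inf_{\theta>0}
 \left[\theta\left(\nu-\tfrac12\right)-\log\left(1-e^{-\theta}\right)\right].
\end{equation}

The proof uses two known results. The first is Caffarelli's contraction
theorem~\cite{Caffarelli}, in the form stated in~\cite{KimMilman}. If $\gamma$
is a Gaussian density on $\R^n$ with any nondegenerate covariance, and
$\gamma e^{-h}$ is a probability density with $h$ convex, then some
$1$-Lipschitz map transports $\gamma$ to $\gamma e^{-h}$.

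The second is the diamagnetic inequality~\cite{Simon}. For a locally bounded
real vector field $\mathcal A$ and a continuous $U\ge0$, let $H_{\mathcal A}$ be
the operator on $L^2(\R^n)$ of the closed form
\begin{equation}\label{eq:form}
 q(f)=\int\left(|(\nabla-i\mathcal A)f|^2+U|f|^2\right)dz
\end{equation}
on its maximal domain. Then $|e^{-sH_{\mathcal A}}f|\le e^{-sH_0}|f|$ for $s>0$.
Comparing Hilbert--Schmidt norms at $s=\frac12$ gives
$\Tr e^{-H_{\mathcal A}}\le\Tr e^{-H_0}$.

\begin{proposition}[Entanglement entropy]\label{prop:entropy}
Let $\Omega_B=\R^n$. Suppose that every $\rho(\cdot|y)$ satisfies the Poincar\'e
inequality with constant $a$, and that $\rho_B$ is strongly log-concave with
parameter $b$. Then, in every orthonormal basis of $\R^n$,
\begin{equation}\label{eq:diag}
 \EvN\le\sum_{j=1}^nF(M_{jj}).
\end{equation}
In particular, in an eigenbasis of $M$,
\begin{equation}\label{eq:main}
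 \EvN\le\Tr F\!\left(ab\,\operatorname{Re}\av{\K^\dagger\K}\right).
\end{equation}
\end{proposition}

\begin{proof}
The hypotheses are invariant under rotations of $y$, so we may use the standard
basis. We construct another purification of $\widehat\rho_A$ and compare its
second marginal with a Gibbs state.

\emph{Change of purification.} Fix $\theta_1,\dots,\theta_n>0$ and set
\begin{equation}
 \nu_j=\sqrt{M_{jj}+\tfrac14},\qquad
 s_j=\frac{2\nu_j}{\theta_j},\qquad
 G=\operatorname{diag}\Bigl(\sqrt{b/s_j}\Bigr).
\end{equation}
Let $\gamma$ be the centered Gaussian density with covariance
$\operatorname{diag}(s_j)$. If $y$ has density $\rho_B$, then $G^{-1}y$ has
density $\gamma e^{-h}$ with $h$ convex. Hence there is a $1$-Lipschitz map $T$
such that $z\mapsto GT(z)$ transports $\gamma$ to $\rho_B$. Define
\begin{equation}
 u_z=\varphi_{GT(z)},\qquad \Psi(x,z)=\sqrt{\gamma(z)}\,u_z(x).
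\end{equation}
By \eqref{eq:mixture}, $\Psi$ has the same reduced state $\widehat\rho_A$ as
$\psi$.

\emph{Energy estimate.} The map $z\mapsto u_z$ is locally Lipschitz, with values
in the unit sphere of $L^2(\Omega_A)$. Its Berry connection
$\mathcal A_k=-i(u_z,\partial_ku_z)$ is real and locally bounded, and
$(\partial_k-i\mathcal A_k)u_z$ is the component of $\partial_ku_z$ orthogonal
to $u_z$. The Jacobian $T'$ exists almost everywhere and has
$\|T'\|_{\rm op}\le1$. Thus, with $g$ evaluated at $GT(z)$,
\begin{equation}
 \sum_k\|(\partial_k-i\mathcal A_k)u_z\|^2
 =\Tr\bigl((T')^{\mathsf T}GgG\,T'\bigr)
 \le\Tr(GgG)=\sum_j\frac{b\,g_{jj}}{s_j}.
\end{equation}
By \eqref{eq:metric}, the $\gamma$-average of the right side is at most
$\sum_jM_{jj}/s_j$. The two terms in
\begin{equation}
 (\partial_k-i\mathcal A_k)\Psi
 =(\partial_k\sqrt\gamma)\,u_z+\sqrt\gamma\,(\partial_k-i\mathcal A_k)u_z
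\end{equation}
are orthogonal in $L^2(\Omega_A)$, and
$\int|\partial_k\sqrt\gamma|^2dz=1/(4s_k)$. With
$U(z)=\frac14\sum_j\theta_j^2z_j^2$ we obtain
\begin{equation}\label{eq:energy}
 \iint\left(|(\nabla_z-i\mathcal A)\Psi|^2+U|\Psi|^2\right)dx\,dz
 \le\sum_j\left(\frac{\nu_j^2}{s_j}+\frac{\theta_j^2s_j}4\right)
 =\sum_j\theta_j\nu_j.
\end{equation}

\emph{Gibbs comparison.} Let $\Psi=\sum_l\sqrt{\mu_l}\,e_l\otimes f_l$ be a
Schmidt decomposition with all $\mu_l>0$. Since
$\sqrt{\mu_l}\,f_l(z)=(e_l,\Psi(\cdot,z))$, Bessel's inequality and
\eqref{eq:energy} give $\sum_l\mu_l\,q(f_l)\le\sum_j\theta_j\nu_j$, where $q$ is
the form \eqref{eq:form}. Jensen's inequality gives
$e^{-q(f_l)}\le(f_l,e^{-H_{\mathcal A}}f_l)$. The classical Gibbs inequality and
the diamagnetic inequality now yield
\begin{equation}
 \EvN\le\sum_l\mu_l\,q(f_l)+\log\sum_le^{-q(f_l)}
 \le\sum_j\theta_j\nu_j+\log\Tr e^{-H_0}.
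\end{equation}
The eigenvalues of $H_0=-\Delta+U$ are $\sum_j\theta_j(k_j+\frac12)$ with
integers $k_j\ge0$. Therefore
\begin{equation}
 \EvN\le\sum_j\left[\theta_j\left(\nu_j-\tfrac12\right)
 -\log\left(1-e^{-\theta_j}\right)\right].
\end{equation}
The $\theta_j$ were arbitrary, so \eqref{eq:legendre} proves \eqref{eq:diag}.
\end{proof}

It matters that the transport is chosen after the $\theta_j$. The Jacobian of a
contraction can mix directions, so a single isotropic transport would control
only $\Tr M$. The area laws below need the separate entries $M_{jj}$.

\section{Gaussian and phase-coupled examples}\label{sec:examples}

Translations, linear changes of coordinates and phase factors on either side of
the cut act as local unitaries. They bring any Gaussian wave function to a form
in which $\rho_B$ is centered with covariance $bI$ and
\begin{equation}
 \varphi_y(x)=(2\pi a)^{-m/4}
 \exp\!\left[-\frac{|x-2a\kappa y|^2}{4a}+i\,x\cdot\lambda y\right],
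\end{equation}
with real $m\times n$ matrices $\kappa$ and $\lambda$. Here
$\K=\kappa+i\lambda$ and
$M=ab(\kappa^{\mathsf T}\kappa+\lambda^{\mathsf T}\lambda)$. A Gaussian integral
gives
\begin{equation}
 (\varphi_{y'},\varphi_y)
 =\exp\!\left[-\frac{(y-y')\cdot M(y-y')}{2b}
 +ia\,(y+y')\cdot\kappa^{\mathsf T}\lambda\,(y-y')\right].
\end{equation}
If $\kappa^{\mathsf T}\lambda$ is symmetric, a local phase removes the imaginary
term. In an eigenbasis of $M$, with eigenvalues $t_j$, the reduced state on $B$
is then a product of one-mode kernels proportional to
\begin{equation}
 \exp\!\left[-\frac{y_j^2+(y_j')^2}{4b}-\frac{t_j(y_j-y_j')^2}{2b}\right].
\end{equation}
Each factor has position variance $b$, momentum variance
$\hbar^2(t_j+\frac14)/b$ and no position--momentum covariance. It is therefore a
thermal oscillator state, with entropy $F(t_j)$ and purity $(1+4t_j)^{-1/2}$, as
in the classical computations of~\cite{BKLS,Srednicki}.

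In these coordinates, \eqref{eq:main} is thus an equality for every real
Gaussian state and for every Gaussian state with $n=1$. Taking $m=n$ and
$\kappa=0$ realizes any positive semidefinite $M$, so the bound cannot be lowered
at any value of $M$. For the two-particle family considered in~\cite{Pirovano},
\begin{equation}\label{eq:family}
 \psi\propto\exp\!\left[-\frac{x^2}{4\sigma_x^2}-\frac{y^2}{4\sigma_y^2}
 +(\kappa+i\lambda)xy\right],
 \qquad
 M=\frac{(\kappa^2+\lambda^2)\sigma_x^2\sigma_y^2}
 {1-4\kappa^2\sigma_x^2\sigma_y^2}.
\end{equation}
Its linear entropy is $2M+O(M^2)$, so the constant in \eqref{eq:purity} is also
optimal.

Some hypothesis that excludes bottlenecks in the density is necessary, and
bounded variances are not enough. Let $\phi^2$ be a smooth, positive, even
density of variance at most $4$, with mass $\epsilon$ in $[-1,1]$. Let $\chi$ be
a fixed smooth step from $0$ to $1$ across this interval. The state
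\begin{equation}
 \psi(x,y)=\phi(x)\phi(y)\,e^{i\pi\chi(x)\chi(y)}
\end{equation}
has $\av{|\K|^2}=O(\epsilon^2)$. Nevertheless it lies within
$O(\sqrt\epsilon)$ of a maximally entangled state of two qubits, encoded in the
signs of $x$ and $y$.

\section{Relation to classical dependence bounds}\label{sec:classical}

The closest earlier estimates concern probability densities. Baptista, Marzouk,
Morrison and Zahm~\cite{BMMZ} bound the mutual information by a constant times
the mean-square mixed derivative of $\log\rho$, under logarithmic Sobolev
hypotheses; see~\cite{BMZ} for vector variables. Lacker, Mukherjee and
Yeung~\cite{LMY} prove a related bound on the mean-field error of strongly
log-concave measures. Both arguments apply two functional inequalities in
succession, and Proposition~\ref{prop:purity} adapts this idea to the projectors
$P_y$.

Proposition~\ref{prop:entropy} resembles the maximum-entropy property of
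Gaussian states at fixed covariance matrix~\cite{HSH,WGC}, which can also be
proved by a Gibbs comparison. That bound is positive for a product of
non-Gaussian factors, and it grows with their number. The bound \eqref{eq:main}
vanishes on products.

The classical estimates do not carry over unchanged to wave functions. First, no
function of $\Tr M$ alone bounds $\EvN$. Indeed, $n$ copies of
\eqref{eq:family}, each with $M=t/n$, have total trace $t$ and entropy
$nF(t/n)\sim t\log n$.

Second, a positive wave function has overlap at least $e^{-\mathcal I/2}$ with
$\sqrt{\rho_A\rho_B}$ by Jensen's inequality, where $\rho_A$ is the $x$-marginal
and $\mathcal I$ is the mutual information of $\rho$. The classical bounds
therefore keep this overlap away from zero whenever $\Tr M$ is bounded. A phase
destroys this property. Let $\rho$ be the standard Gaussian density on
$\R^n\times\R^n$, so that $a=b=1$, and take
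\begin{equation}\label{eq:collapse}
 \psi_n=\sqrt\rho\,\exp\!\left[if\!\left(\frac{x\cdot y}{\sqrt n}\right)\right],
 \qquad f(s)=\sqrt{2\pi}\int_{-\infty}^se^{-u^2/2}du.
\end{equation}
Then $\K=i(f'I/\sqrt n+f''\,yx^{\mathsf T}/n)$, and
\begin{equation}
 \Tr M\le2\sup(f')^2+2\sup(f'')^2=4\pi(1+e^{-1})<18.
\end{equation}
The purity is the expectation of
$e^{i[f(\xi_{11})-f(\xi_{12})-f(\xi_{21})+f(\xi_{22})]}$, where
$\xi_{kl}=x^{(k)}\cdot y^{(l)}/\sqrt n$ and the four vectors are independent
standard Gaussians. By the central limit theorem, the $\xi_{kl}$ converge jointly
to independent standard normal variables. For such a variable $\xi$, $f(\xi)$ is
uniform on $[0,2\pi]$. The purity therefore tends to zero, and so does the
largest overlap of $\psi_n$ with a product state.

\section{Many particles and approximate clusters}

Divide the particles into clusters $1,\dots,r$, and let $\K_{\alpha\beta}$ be the
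block of the Hessian of $\log\psi$ between clusters $\alpha$ and $\beta$. Assume
that the hypotheses of Proposition~\ref{prop:purity} hold with $a=b=c$ for each
cut that separates one cluster from the rest. The Poincar\'e conditions hold, for
instance, when $\rho$ is strongly log-concave with parameter $c$. Define
\begin{equation}
 \eta=c^2\sum_{\alpha<\beta}\av{\|\K_{\alpha\beta}\|^2}.
\end{equation}
This is a weighted count of the edges that the cluster approximation removes from
the coupling graph of~\cite{Pirovano}.

\begin{proposition}[Cluster approximation]\label{prop:cluster}
Let $\chi_\alpha$ be a unit eigenvector for the largest eigenvalue of the reduced
state $\widehat\rho_\alpha$, and let $\Phi=\chi_1\otimes\cdots\otimes\chi_r$. If
$\eta<\frac14$, then
\begin{equation}\label{eq:cluster}
 1-|(\Phi,\psi)|^2\le\frac{1-\sqrt{1-4\eta}}2=\eta+O(\eta^2).
\end{equation}
\end{proposition}

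\begin{proof}
Call the left side $\delta$ and the middle expression $\delta_*$, so that
$\delta_*(1-\delta_*)=\eta$. Let $1-\epsilon_\alpha$ be the largest eigenvalue of
$\widehat\rho_\alpha$. Then
$\Tr\widehat\rho_\alpha^{\,2}\le1-\epsilon_\alpha$ and
$\Tr\widehat\rho_\alpha^{\,2}\le(1-\epsilon_\alpha)^2+\epsilon_\alpha^2$.
Proposition~\ref{prop:purity} gives
$1-\Tr\widehat\rho_\alpha^{\,2}\le
2c^2\sum_{\beta\ne\alpha}\av{\|\K_{\alpha\beta}\|^2}$. Consequently,
\begin{equation}\label{eq:eps}
 \epsilon_\alpha\le2\eta<\tfrac12,
 \qquad
 \sum_\alpha\epsilon_\alpha(1-\epsilon_\alpha)\le2\eta.
\end{equation}
If all $\epsilon_\alpha$ vanish then $\delta=0$, so assume otherwise.

Measure the commuting projectors $1-|\chi_\alpha\rangle\langle\chi_\alpha|$ in the
state $\psi$, and call a cluster excited if its outcome is $1$. Cluster $\alpha$
is excited with probability $\epsilon_\alpha$, and at least one cluster is
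excited with probability $\delta$. Let $\pi_\alpha$ be the probability that
$\alpha$ is the only excited cluster. Counting excitations gives
\begin{equation}\label{eq:count}
 2\delta\le\sum_\alpha(\epsilon_\alpha+\pi_\alpha).
\end{equation}
The Schmidt decomposition across the cut around $\alpha$ reads
$\psi=\sqrt{1-\epsilon_\alpha}\,\chi_\alpha\otimes u+w$, with $\|u\|=1$,
$w\in\chi_\alpha^\perp\otimes u^\perp$ and $\|w\|^2=\epsilon_\alpha$. For
$\Phi'=\bigotimes_{\beta\ne\alpha}\chi_\beta$ we have
$1-\delta=(1-\epsilon_\alpha)|(\Phi',u)|^2$, and hence
\begin{equation}
 \pi_\alpha=\bigl\|(1\otimes\langle\Phi'|)w\bigr\|^2
 \le\epsilon_\alpha\left(1-|(\Phi',u)|^2\right)
 =\epsilon_\alpha\,\frac{\delta-\epsilon_\alpha}{1-\epsilon_\alpha}.
\end{equation}
Thus \eqref{eq:count} implies $h(\delta)\le0$ for the affine function
\begin{equation}
 h(s)=2s-\sum_\alpha\epsilon_\alpha\,
 \frac{1+s-2\epsilon_\alpha}{1-\epsilon_\alpha}.
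\end{equation}
The first part of \eqref{eq:eps} gives $h(0)<0$. The second part, together with
the identity $(1+s-2\epsilon)(1-s)=(1-\epsilon)^2-(s-\epsilon)^2$, gives
$h(\delta_*)\ge2\delta_*-2\eta/(1-\delta_*)=0$. So $h$ is strictly increasing, and
$\delta\le\delta_*$.
\end{proof}

Neither the number of clusters nor their sizes enter \eqref{eq:cluster}. The
coefficient of $\eta$ is optimal: the state \eqref{eq:family} with $\kappa=0$ and
$\sigma_x^2=\sigma_y^2=c$ has $M=\eta$ and largest Schmidt weight
$(\frac12+\sqrt{\eta+1/4})^{-1}=1-\eta+O(\eta^2)$. A smallness condition on
$\eta$ is also necessary, because by \eqref{eq:collapse} no dimension-independent
positive lower bound on the overlap holds for all $\eta<18$.

\section{Dependence and entanglement in ground states}\label{sec:ground}

In~\cite{Pirovano} the mixed Hessian of the potential is shown to generate $\K$
to first order in time. For ground states it controls $\K$ nonperturbatively.
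Use mass-weighted coordinates $z\in\R^N$ and $\hbar=1$, and consider
\begin{equation}\label{eq:H}
 H=-\tfrac12\Delta+V,\qquad \nabla^2V\ge\omega^2I,\qquad\omega>0.
\end{equation}
We take $V$ real, smooth and of at most exponential growth. The growth constants
will not enter any bound. Write $V_{ij}=\partial_i\partial_jV$. Let $\psi>0$ be
the normalized ground state, with energy $\mathcal E_0$, and let
\begin{equation}
 W=-\nabla^2\log\psi,
\end{equation}
so that $\K_{ij}=-W_{ij}$ for $i\ne j$. Brascamp and
Lieb~\cite[Theorem~6.1]{BL} proved that $e^{\omega|z|^2/2}\psi$ is log-concave,
that is, $W\ge\omega I$. Hence $\rho$ is strongly log-concave, and for every cut
we may take
\begin{equation}\label{eq:abc}
 a=b=c=\frac1{2\omega}.
\end{equation}

We first check regularity. Since $W\ge\omega I$, both $\psi$ and
$\Delta\psi=2(V-\mathcal E_0)\psi$ have Gaussian decay. So does $\nabla\psi$, by
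the interior gradient estimate for Poisson's equation. This gives the standing
$C^1$ assumption for every cut, and $\psi\in H^2(\R^N)$. Let $0\le\zeta\le1$ run
through smooth compactly supported cutoffs with $\zeta\uparrow1$ and
$\sup|\nabla\zeta|\to0$. For $Y=\int\zeta^4(\partial_i\psi)^4\psi^{-2}$, an
integration by parts gives
\begin{equation}
 Y=\int\frac{\partial_i\left[\zeta^4(\partial_i\psi)^3\right]}{\psi}
 \le\sqrt Y\left(3\|\partial_i^2\psi\|_{L^2}
 +4\|\partial_i\zeta\,\partial_i\psi\|_{L^2}\right).
\end{equation}
Thus $|\nabla\psi|^2/\psi\in L^2$. Since
$\psi W=-\nabla^2\psi+\nabla\psi\,\nabla\psi^{\mathsf T}/\psi$, we get
$\|W\|_\rho<\infty$, where $\|X\|_\rho=\av{\|X\|^2}^{1/2}$.

Differentiating
$\frac12(\Delta\log\psi+|\nabla\log\psi|^2)=V-\mathcal E_0$ twice gives the
Riccati equation
\begin{equation}\label{eq:riccati}
 \mathcal LW+W^2=\nabla^2V,
 \qquad
 \mathcal L=-\tfrac12\Delta-\nabla\log\psi\cdot\nabla.
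\end{equation}
Here $\mathcal L$ acts entrywise, and
$\av{f\,\mathcal Lh}=\frac12\av{\nabla f\cdot\nabla h}$ for compactly supported
$f$. Weighted estimates on $W$ that are uniform in $N$ go back to
Sj\"ostrand~\cite{Sjostrand}, who used the maximum principle. The version below
uses commutators with diagonal matrices. These cancel the diagonal of
$\nabla^2V$, so no upper bound on the on-site curvature is needed.

\begin{proposition}[Control by the potential]\label{prop:source}
Let $X$ be a smooth real $N\times N$ matrix field with $\|X\|_\rho<\infty$ and
$\mathcal LX+WX+XW=R$. Then
\begin{equation}\label{eq:resolvent}
 \|X\|_\rho\le\frac{\|R\|_\rho}{2\omega},
 \qquad
 \sup_z\|X\|_{\rm op}\le\frac{\sup_z\|R\|_{\rm op}}{2\omega}.
\end{equation}
This applies to $X=[D,W]$ and $R=[D,\nabla^2V]$ for every constant real matrix
$D$. In particular, for all real numbers $w_1,\dots,w_N$,
\begin{equation}\label{eq:weighted}
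 \sum_{i<j}(w_i-w_j)^2\av{\K_{ij}^2}
 \le\frac1{4\omega^2}\sum_{i<j}(w_i-w_j)^2\av{V_{ij}^2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $X:X'=\Tr(X^{\mathsf T}X')$. Given $k\ge0$ and a singular value
decomposition $X=\sum_l\sigma_lu_lv_l^{\mathsf T}$, put
$X_k=\sum_l(\sigma_l-k)_+u_lv_l^{\mathsf T}$. This is $X$ minus its nearest point
in the convex set $\{\|\cdot\|_{\rm op}\le k\}$. By the standard properties of
convex projections, the map $X\mapsto X_k$ is the gradient of
$\frac12\|X_k\|^2$ and satisfies $(X_k-X'_k):(X-X')\ge\|X_k-X_k'\|^2$. The field
$X_k$ is therefore locally Lipschitz, and almost everywhere
\begin{equation}
 \partial_iX_k:\partial_iX\ge\|\partial_iX_k\|^2,
 \qquad
 X_k:\partial_iX=X_k:\partial_iX_k.
\end{equation}
Integration by parts gives
\begin{equation}
 \av{\zeta^2X_k:\mathcal LX}
 \ge\tfrac12\av{\|\nabla(\zeta X_k)\|^2}
 -\tfrac12\av{|\nabla\zeta|^2\|X_k\|^2}
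 \ge-\tfrac12\sup|\nabla\zeta|^2\,\|X\|_\rho^2.
\end{equation}
Moreover,
$X_k:(WX+XW)=\sum_l\sigma_l(\sigma_l-k)_+(u_l\cdot Wu_l+v_l\cdot Wv_l)$. Pair the
equation with $\zeta^2X_k$ and use $W\ge\omega I$. As $\zeta\uparrow1$,
\begin{equation}
 2\omega\Bigl\langle\zeta^2\sum_l\sigma_l(\sigma_l-k)_+\Bigr\rangle
 \le\av{\zeta^2X_k:R}+o(1).
\end{equation}
For $k=0$, the Cauchy--Schwarz inequality gives the first bound in
\eqref{eq:resolvent}. For the second, take $k=\sup\|R\|_{\rm op}/(2\omega)$,
which we may assume finite. Then $X_k:R\le2\omega k\sum_l(\sigma_l-k)_+$, so
$\av{\zeta^2\|X_k\|^2}\to0$ and $X_k\equiv0$.

Finally, the commutator of $D$ with \eqref{eq:riccati} is the stated equation for
$X=[D,W]$. Taking $D=\operatorname{diag}(w_i)$ gives \eqref{eq:weighted}.
\end{proof}

Let $w$ be the indicator of one cluster, and sum \eqref{eq:weighted} over the
clusters. With \eqref{eq:abc} this gives
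\begin{equation}\label{eq:etaV}
 \eta\le\frac1{16\,\omega^4}\sum_{\alpha<\beta}
 \av{\|\nabla_\alpha\nabla_\beta V\|^2}.
\end{equation}
Proposition~\ref{prop:cluster} then bounds the error of a cluster approximation
directly in terms of the interactions between clusters. The constant $1/16$ is
optimal. For $V=\frac12(x^2+y^2)+\epsilon xy$ one has $\omega^2=1-|\epsilon|$ and
$\K=-\epsilon/2+O(\epsilon^3)$, so both sides of \eqref{eq:etaV} equal
$\epsilon^2/16$ to leading order.

\section{Area laws for anharmonic systems}

An area law bounds the entropy of a region by the size of its boundary. It is
known for gapped harmonic systems in every dimension and on a wide class of
graphs~\cite{PEDC,CramerEisert}. For gapped systems of finite local dimension, it
is known on chains~\cite{Hastings}, it is stable along gapped paths in any
dimension~\cite{VAMV}, and a recent preprint establishes it on the square
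lattice~\cite{OpenAI}. The stability result extends to interactions decaying as
$r^{-p}$ with $p>2d+2$~\cite{Gong}. For interacting bosons, including the
$\phi^4$ model, Kim and Kuwahara~\cite{KimKuwahara} prove an area law on gapped
chains with $p>2$. They leave higher dimensions open, even under the assumption
of an adiabatic path to a trivial system. We settle the case of uniformly convex
potentials.

Keep the setting of Section~\ref{sec:ground}, with one coordinate per site, and
split the sites into nonempty sets $A$ and $B$. For a coupling scale $J>0$ put
\begin{equation}
 \tau=\frac{J^2}{\omega^4},\qquad \ell=\log\left(e+\frac1\tau\right).
\end{equation}
Since $\sqrt{t+1/4}-\frac12\le t$, equation \eqref{eq:legendre} gives
$F(t)\le\theta t+2e^{-\theta}$ for $\theta\ge1$. Choose weights $w_j\ge1$ on $B$
and use $\theta=\ell w_j^2$ in the $j$th term of \eqref{eq:diag}. We have
$\ell w_j^2\ge\ell+w_j^2-1$ and $e^{-\ell}\le\tau$, so
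\begin{equation}\label{eq:master}
 \EvN\le\frac{\ell}{4\omega^2}\sum_{i\in A,\,j\in B}w_j^2\av{\K_{ij}^2}
 +2e\tau\sum_{j\in B}e^{-w_j^2}.
\end{equation}

First let the sites form a finite set $\Lambda\subset\Z^d$. Let $r_j$ be the
Euclidean distance from $j$ to $\Z^d\setminus B$, and measure the surface of $B$
by
\begin{equation}
 \Sigma(B)=\sup_{s>0}\frac{\#\{j\in B:r_j\le s\}}{s}.
\end{equation}
A cube of side $L$ has $\Sigma(B)\le2dL^{d-1}$.

\begin{proposition}[Area law with the optimal exponent]\label{prop:lattice}
Suppose that \eqref{eq:H} holds and that $\av{V_{ij}^2}^{1/2}\le J|i-j|^{-p}$ for
$i\ne j$. If $p>(d+1)/2$, then
\begin{equation}\label{eq:area}
 \EvN\le C\,\tau\log\left(e+\frac1\tau\right)\Sigma(B),
\end{equation}
where $C$ depends only on $d$ and $p$. If $p\le(d+1)/2$, there are quadratic
potentials satisfying the hypotheses, with $J$ and $\omega$ independent of $L$,
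for which a cube of side $L$ has $\EvN\ge c_dL^{d-1}\log L$ with $c_d>0$.
\end{proposition}

\begin{proof}
Take $w_j=2\log(1+r_j)$, which vanishes on $A$ and exceeds $1$ on $B$. Write
$\Sigma=\Sigma(B)$. From $r_j^{-2}=\int_{r_j}^\infty2u^{-3}du$ we get
\begin{equation}\label{eq:tail}
 \sum_{j:\,r_j>s}r_j^{-2}\le\int_s^\infty2u^{-3}\,\Sigma u\,du=\frac{2\Sigma}s.
\end{equation}
In particular $\sum_{j\in B}e^{-w_j^2}\le\sum_{j\in B}r_j^{-2}\le4\Sigma$.

The first sum in \eqref{eq:master} is at most the left side of
\eqref{eq:weighted}. To estimate the right side of \eqref{eq:weighted}, label
each pair of sites so that $r_j\ge r_i$, and fix $v=i-j$. Only $j\in B$
contributes, and $r_j-r_i\le|v|$ gives
\begin{equation}
 0\le w_j-w_i\le2\log\left(1+\frac{|v|}{1+r_i}\right).
\end{equation}
At most $2\Sigma|v|$ sites of $B$ have $r_j\le2|v|$, and for these
$w_j-w_i\le2\log(1+|v|)$. For the others $r_i\ge r_j/2$, so
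$w_j-w_i\le4|v|/r_j$. Using \eqref{eq:tail} with $s=2|v|$ and summing over $v$,
\begin{equation}
 \sum_{i<j}(w_i-w_j)^2\av{V_{ij}^2}
 \le J^2\,\Sigma\sum_{v\in\Z^d\setminus\{0\}}
 |v|^{1-2p}\left[8\log^2(1+|v|)+16\right].
\end{equation}
The series converges for $p>(d+1)/2$, and \eqref{eq:master} gives
\eqref{eq:area}.

For the second statement it suffices to take $p=(d+1)/2$. We use the
Salem--Zygmund inequality~\cite[Chapter~6]{Kahane}: given finitely many
trigonometric polynomials $f_v$ in $d$ variables, of degree at most $s$ with
$s\ge2$, some choice of signs satisfies
\begin{equation}
 \Bigl\|\sum_v\pm f_v\Bigr\|_\infty^2\le C_d\log s\sum_v\|f_v\|_\infty^2.
\end{equation}
Apply it to $f_v(\vartheta)=|v|^{-p}\cos(v\cdot\vartheta)$ on each shell
$2^k\le|v|<2^{k+1}$, taking one $v$ from each pair $\pm v$. The resulting norms
are $O(\sqrt{(k+1)2^{-k}})$, which is summable in $k$. Hence there are signs
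$\varsigma(v)=\varsigma(-v)$ and a number $J>0$ such that the matrix
\begin{equation}
 Q_{ij}=J\,\varsigma(i-j)\,|i-j|^{-p},\qquad Q_{ii}=0,
\end{equation}
has $\|Q\|_{\rm op}\le1$ on every $\Lambda$.

Let $V=\frac12z\cdot(2I+Q)z$, so that \eqref{eq:H} holds with $\omega=1$. The
ground state is a real Gaussian with $W=(2I+Q)^{1/2}$ and $I\le W\le\sqrt3\,I$.
The identity $Q_{AB}=W_{AA}W_{AB}+W_{AB}W_{BB}$ gives
$\|Q_{AB}\|^2\le12\|W_{AB}\|^2$. The conditional and marginal covariances of
$\rho$ lie between $I/\sqrt{12}$ and $I/2$. In the coordinates of
Section~\ref{sec:examples} we therefore have $M\le I$ and
$\Tr M\ge\|W_{AB}\|^2/12$, and \eqref{eq:main} is an equality. The entropy of a
state is at least minus the logarithm of its purity, so
$F(t)\ge\frac12\log(1+4t)\ge t/2$ on $[0,1]$. It follows that
$\EvN\ge\|Q_{AB}\|^2/288$.

Let $B$ be the central cube of side $L$ in a cube $\Lambda$ of side $3L$. For
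$0<|v|_\infty\le L$, at least $|v|_\infty L^{d-1}$ sites $j\in B$ have
$j+v\in A$. Thus
\begin{equation}
 \|Q_{AB}\|^2\ge J^2L^{d-1}\sum_{0<|v|_\infty\le L}|v|_\infty\,|v|^{-d-1},
\end{equation}
and the last sum is at least a positive constant times $\log L$.
\end{proof}

With bounded couplings along the edges of a graph, no Euclidean geometry is
needed and the boundary can be counted edge by edge.

\begin{proposition}[Area law on graphs]\label{prop:graph}
Let the sites be the vertices of a finite connected graph with degrees at most
$d_*$. Suppose that \eqref{eq:H} holds, that $|V_{ij}|\le J$ everywhere for
adjacent sites, and that $V_{ij}=0$ for distinct nonadjacent sites. Then, for
every set $B$,
\begin{equation}
 \EvN\le C\,\tau(1+\tau)\log\left(e+\frac1\tau\right)|\partial B|,
\end{equation}
where $|\partial B|$ is the number of edges between $A$ and $B$, and $C$ depends
only on $d_*$.
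\end{proposition}

\begin{proof}
Let $w_j$ be the graph distance from $j$ to $A$. For $k\ge1$, at most
$|\partial B|\,d_*^{k-1}$ sites have $w_j=k$. The second sum in
\eqref{eq:master} is therefore at most
$|\partial B|\sum_{k\ge1}d_*^{k-1}e^{-k^2}$, and this series converges.

Let $D=\operatorname{diag}(w_j)$, let $\Pi$ be the coordinate projection onto
$B$, and set
\begin{equation}
 X=[\Pi,W],\qquad Y=[D,W],\qquad Z=[D,X].
\end{equation}
The matrices $[\Pi,\nabla^2V]$ and $[D,[\Pi,\nabla^2V]]$ are supported on the
boundary edges, where $|w_i-w_j|=1$. Both have Hilbert--Schmidt norm at most
$J\sqrt{2|\partial B|}$. The absolute row and column sums of $[D,\nabla^2V]$ are
at most $d_*J$, and hence so is its operator norm.
Proposition~\ref{prop:source} gives
\begin{equation}
 \|X\|_\rho\le\frac{J\sqrt{2|\partial B|}}{2\omega},
 \qquad
 \sup_z\|Y\|_{\rm op}\le\frac{d_*J}{2\omega}.
\end{equation}
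Taking the commutator of $D$ with the equation for $X$ yields
\begin{equation}
 \mathcal LZ+WZ+ZW=[D,[\Pi,\nabla^2V]]-YX-XY.
\end{equation}
A further application of Proposition~\ref{prop:source} gives
\begin{equation}
 \sum_{i\in A,\,j\in B}w_j^2\av{\K_{ij}^2}=\tfrac12\|Z\|_\rho^2
 \le\frac{J^2}{4\omega^2}\left(1+\frac{d_*J}{2\omega^2}\right)^2|\partial B|.
\end{equation}
Substitution into \eqref{eq:master} completes the proof.
\end{proof}

As an example, consider the lattice $\phi^4$ potential
\begin{equation}
 V=\sum_i\left(\frac{\omega^2}2z_i^2+g_iz_i^4\right)
 +\frac J2\sum_{\text{edges }ij}(z_i-z_j)^2,\qquad g_i\ge0.
\end{equation}
Proposition~\ref{prop:graph} applies for all $\omega>0$ and $J>0$, in any
dimension and to any region. The bound does not depend on the size of the system
or on the quartic couplings. On $\Z^d$, Proposition~\ref{prop:lattice} also
covers an added term $g\sum_{\text{edges }ij}(z_i-z_j)^4$ with $g\ge0$, whose
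mixed derivatives are unbounded. Indeed, the ground state is even, and two
applications of the Poincar\'e inequality give
$\av{(z_i-z_j)^4}\le5/\omega^2$.

\section{Scope}

The entropies and overlaps estimated here are basis independent, while the
hypotheses and the bounds refer to the position representation. The entropy
bound \eqref{eq:main} is attained at every value of $M$. The purity and cluster
bounds are optimal to leading order, and we do not claim that the threshold
$\frac14$ in Proposition~\ref{prop:cluster} or the constants in the area laws are
best possible.

Uniform convexity implies a spectral gap of at least $\omega$, by the Poincar\'e
inequality for $\rho$, but it is a stronger assumption than a gap. The area laws
therefore do not settle the conjecture for general gapped systems, and the
exponent $(d+1)/2$ is established as the threshold only within the convex class.
Double-well potentials, massless fields, states with nodes, mixed states and
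bounds on $\K$ under real-time evolution are not treated.

\begin{thebibliography}{99}

\bibitem{Pirovano} L.~Pirovano, \emph{Local complex dependence and separability
in Madelung hydrodynamics}, arXiv preprint (August 2026).

\bibitem{HollandWang} P.~W. Holland and Y.~J. Wang, \emph{Dependence function for
continuous bivariate densities}, Commun. Stat. Theory Methods \textbf{16}, 863
(1987).

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log
concave functions, and with an application to the diffusion equation}, J. Funct.
Anal. \textbf{22}, 366 (1976).

\bibitem{AMG} A.~Abedi, N.~T. Maitra and E.~K.~U. Gross, \emph{Exact
factorization of the time-dependent electron-nuclear wave function}, Phys. Rev.
Lett. \textbf{105}, 123002 (2010).

\bibitem{PV} J.~P. Provost and G.~Vall\'ee, \emph{Riemannian structure on
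manifolds of quantum states}, Commun. Math. Phys. \textbf{76}, 289 (1980).

\bibitem{Caffarelli} L.~A. Caffarelli, \emph{Monotonicity properties of optimal
transportation and the FKG and related inequalities}, Commun. Math. Phys.
\textbf{214}, 547 (2000).

\bibitem{KimMilman} Y.-H. Kim and E.~Milman, \emph{A generalization of
Caffarelli's contraction theorem via (reverse) heat flow}, Math. Ann.
\textbf{354}, 827 (2012).

\bibitem{Simon} B.~Simon, \emph{Maximal and minimal Schr\"odinger forms},
J. Operator Theory \textbf{1}, 37 (1979).

\bibitem{BKLS} L.~Bombelli, R.~K. Koul, J.~Lee and R.~D. Sorkin, \emph{Quantum
source of entropy for black holes}, Phys. Rev. D \textbf{34}, 373 (1986).

\bibitem{Srednicki} M.~Srednicki, \emph{Entropy and area}, Phys. Rev. Lett.
\textbf{71}, 666 (1993).

\bibitem{BMMZ} R.~Baptista, Y.~Marzouk, R.~E. Morrison and O.~Zahm,
\emph{Learning non-Gaussian graphical models via Hessian scores and triangular
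transport}, arXiv:2101.03093.

\bibitem{BMZ} R.~Baptista, Y.~Marzouk and O.~Zahm, \emph{Gradient-based data and
parameter dimension reduction for Bayesian models: an information theoretic
perspective}, arXiv:2207.08670.

\bibitem{LMY} D.~Lacker, S.~Mukherjee and L.~C. Yeung, \emph{Mean field
approximations via log-concavity}, arXiv:2206.01260.

\bibitem{HSH} A.~S. Holevo, M.~Sohma and O.~Hirota, \emph{Capacity of quantum
Gaussian channels}, Phys. Rev. A \textbf{59}, 1820 (1999).

\bibitem{WGC} M.~M. Wolf, G.~Giedke and J.~I. Cirac, \emph{Extremality of
Gaussian quantum states}, Phys. Rev. Lett. \textbf{96}, 080502 (2006).

\bibitem{Sjostrand} J.~Sj\"ostrand, \emph{Exponential convergence of the first
eigenvalue divided by the dimension, for certain sequences of Schr\"odinger
operators}, Ast\'erisque \textbf{210}, 303 (1992).

\bibitem{PEDC} M.~B. Plenio, J.~Eisert, J.~Drei\ss ig and M.~Cramer,
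\emph{Entropy, entanglement, and area: analytical results for harmonic lattice
systems}, Phys. Rev. Lett. \textbf{94}, 060503 (2005).

\bibitem{CramerEisert} M.~Cramer and J.~Eisert, \emph{Correlations, spectral gap
and entanglement in harmonic quantum systems on generic lattices}, New J. Phys.
\textbf{8}, 71 (2006).

\bibitem{Hastings} M.~B. Hastings, \emph{An area law for one-dimensional quantum
systems}, J. Stat. Mech. P08024 (2007).

\bibitem{VAMV} K.~Van Acoleyen, M.~Mari\"en and F.~Verstraete, \emph{Entanglement
rates and area laws}, Phys. Rev. Lett. \textbf{111}, 170501 (2013).

\bibitem{OpenAI} OpenAI, \emph{A two-dimensional area law from a global spectral
gap}, preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem{Gong} Z.-X. Gong, M.~Foss-Feig, F.~G.~S.~L. Brand\~ao and A.~V.
Gorshkov, \emph{Entanglement area laws for long-range interacting systems}, Phys.
Rev. Lett. \textbf{119}, 050501 (2017).

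\bibitem{KimKuwahara} D.~Kim and T.~Kuwahara, \emph{Entanglement area law in
interacting bosons from the Bose--Hubbard model to $\phi^4$ theory and beyond},
Nat. Commun. \textbf{17}, 7294 (2026); arXiv:2411.02157.

\bibitem{Kahane} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed.,
Cambridge University Press (1985).

\end{thebibliography}

\end{document}
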